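\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Complete Lorentzian gradient Ricci solitons]{Complete Locally Conformally Flat Lorentzian Gradient Ricci Solitons and Their Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 53C25, 53C50, 53E20, 35L72.}
\keywords{Gradient Ricci solitons, locally conformally flat Lorentzian manifolds, geodesic completeness, nonlinear stability}

\begin{abstract}
Geodesically complete locally conformally flat gradient Ricci solitons of dimension at least three are classified in Lorentzian signature, and indeed in every indefinite signature. Up to coverings they are rigid, plane waves, or members of a two-parameter family of warped products indexed by a square. The Lorentzian shrinking solitons in the interior of the square are globally nonlinearly stable. Hence complete Lorentzian shrinking solitons form infinite-dimensional families, already in dimension three.
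\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

Throughout, $(M,g)$ is a connected smooth pseudo-Riemannian manifold of dimension $n+2\geq3$, with Ricci tensor $\rho$ and scalar curvature $\tau$. A smooth function $f$ makes $(M,g,f)$ a \emph{gradient Ricci soliton} if
\begin{equation}\label{soliton}
\Hes_f+\rho=\lambda g
\end{equation}
for a constant $\lambda$. The soliton is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\lambda$ is positive, zero or negative. Adapting \cite{PW}, we call it \emph{rigid} if it is covered by the product of an Einstein manifold and a flat space, with $f$ a polynomial of degree at most two on the flat factor. \emph{Complete} means that all geodesics, of any causal character, are defined on $\R$. A \emph{space form} is a complete simply connected manifold of constant curvature.

Complete locally conformally flat Riemannian gradient solitons are rigid when shrinking \cite{CCZ,Zh}, and are flat or the Bryant soliton when steady \cite{CC}. Brozos-V\'azquez, Garc\'ia-R\'io and Gavino-Fern\'andez \cite{BGG} took up the Lorentzian problem and found the local models. These are warped products where $\nabla f$ is non null, and plane waves where it is null on an open set. Plane wave examples had appeared in \cite{BBGG}, and later work dealt with neutral signature \cite{BG} and with locally homogeneous metrics \cite{BGGG}.

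The local models do not say which complete solitons exist. The causal character of $\nabla f$ may change, and the metric need not be analytic, so different models might coexist on one manifold. Our first result is the global classification.

\begin{theorem}\label{th:main}
Let $(M,g,f)$ be a complete, simply connected, locally conformally flat gradient Ricci soliton of Lorentzian, or any other indefinite, signature. Up to isometry and the addition of a constant to $f$, it is one of the following.
\begin{enumerate}
\item[(i)] A rigid soliton: a space form with $f=0$; a flat space with $f=\frac\lambda2\langle x,x\rangle$, or with $f$ linear and $\lambda=0$; or a product $\varepsilon dt^2+g_N$ with $f=\frac{\varepsilon\lambda}2t^2$, where $\varepsilon=\pm1$ and $N$ is a space form with $\rho_N=\lambda g_N$.
\item[(ii)] A steady plane wave on $\R^2\times\R^n$,
\[
g=2\,du\,dv+a(u)\langle x,x\rangle\,du^2+\langle dx,dx\rangle,\qquad f=f(u),\quad f''=na,
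\]
where $a\in C^\infty(\R)$ and $\langle\cdot,\cdot\rangle$ is a nondegenerate scalar product.
\item[(iii)] A warped product $\varepsilon dt^2+\psi(t)^2g_N$ on $\R\times N$, where $\lambda\neq0$, $\varepsilon=-\operatorname{sign}\lambda$, $N$ is a space form with $\rho_N=\lambda g_N$, and $(\psi,f)$ is one of the solutions in Theorem~\ref{th:square} with $\Lambda=|\lambda|$.
\end{enumerate}
Conversely, all of these are complete locally conformally flat gradient Ricci solitons.
\end{theorem}

\begin{theorem}\label{th:square}
Let $\Lambda>0$, and consider the solutions of
\begin{equation}\label{profile}
f''=(n+1)\frac{\psi''}\psi-\Lambda,\qquad
\psi\psi''+n(\psi')^2-\psi\psi'f'=\Lambda(\psi^2-1)
\end{equation}
which are defined on all of $\R$ and have $\psi>0$. For each of them $\psi$ is convex and $\psi\geq1$. The asymptotic slopes $c_\pm=\lim_{t\to\pm\infty}|\psi'(t)|$ give a bijection between these solutions, modulo translations of $t$ and of $f$, and the closed square $[0,\infty]^2$.
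\end{theorem}

\begin{remark}\rm
In particular the Bryant soliton has no complete locally conformally flat Lorentzian analog, and the rigidity of shrinking solitons fails. For Lorentzian metrics with $\lambda>0$, case (iii) consists of Robertson-Walker spacetimes on $\R\times\mathbb S^{n+1}$. The vertex $(0,0)$ is the Einstein static universe and the vertex $(\infty,\infty)$ is de Sitter space. At every other point of the square $\tau$ is nonconstant, so the soliton is not rigid. For $\lambda<0$ the fiber is anti-de Sitter space.
\end{remark}

In Lorentzian signature \eqref{soliton} is an evolution equation, so one may ask whether these solitons owe their completeness to their symmetry. The \emph{Cauchy data} $(h,K,f_0,f_1)$ on a spacelike hypersurface are its two fundamental forms, the restriction of $f$, and the normal derivative of $f$. They are subject to the constraints \eqref{constraints} below. The next result involves no symmetry or conformal flatness.

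\begin{theorem}\label{th:stable}
Let $(N,g_N)$ be a closed connected Riemannian manifold of dimension $n+1$ with $\rho_N=\lambda g_N$, $\lambda>0$. Let $(\psi,\bar f)$ be the solution in Theorem~\ref{th:square} with $\Lambda=\lambda$ and $0<c_\pm<\infty$, with the minimum of $\psi$ at $t=0$. Put $\bar g=-dt^2+\psi^2g_N$ and fix an integer $m\geq n+3$.

There are $\delta_0,C>0$ with the following property. Any smooth solution of the constraints whose distance in $H^{m+1}\times H^m\times H^{m+1}\times H^m$ from the data of $(\bar g,\bar f)$ at $t=0$ is $\delta\leq\delta_0$ is induced on $\{t=0\}$ by a complete, globally hyperbolic shrinking gradient Ricci soliton $(\R\times N,g,f)$. Moreover, in the norm of $dt^2+\psi^2g_N$,
\begin{equation}\label{close}
|g-\bar g|+(1+|t|)\,|\bar\nabla g|\leq C\delta .
\end{equation}
\end{theorem}

\begin{corollary}\label{co:moduli}
Let $h_0$ be a Riemannian Einstein metric on a closed connected $(n+1)$-manifold, with Einstein constant $k_0\in(\frac n{n+1}\lambda,\lambda)$, $\lambda>0$. Every smooth metric sufficiently close to $h_0$ is induced on a totally geodesic Cauchy hypersurface of a complete non rigid Lorentzian shrinking gradient Ricci soliton.
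\end{corollary}

\begin{remark}\rm
A closed connected totally geodesic hypersurface is determined by one tangent space, so one soliton accounts for at most a finite-dimensional family of these metrics. Thus complete Lorentzian shrinking solitons on $\R\times\mathbb S^{n+1}$ depend on arbitrary functions. By contrast, there are only three complete simply connected Riemannian shrinking solitons in dimension three \cite{CCZ}.
\end{remark}

Theorem~\ref{th:stable} is in the spirit of the stability theorems of Friedrich \cite{Fr} and Ringstr\"om \cite{Ri2} in general relativity. Those rely on accelerated expansion, whereas $\psi$ grows only linearly. Here stability comes from the drift along $\nabla f$, which acts as a friction with integrable reciprocal. The same mechanism, known as overdamping, was used for semilinear wave equations by Ikeda and Wakasugi \cite{IW}. We make no stability claim on the boundary of the square.

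Section~\ref{se:2} collects formulae and the Riemannian results that we need. Section~\ref{se:3} studies the warped product equations and proves Theorem~\ref{th:square}. Theorem~\ref{th:main} is proved in Sections~\ref{se:4} and~\ref{se:5}, which treat the non isotropic and the isotropic case. Section~\ref{se:6} contains the proofs of Theorem~\ref{th:stable} and Corollary~\ref{co:moduli}.

\section{Basic formulae}\label{se:2}

Every gradient Ricci soliton satisfies (see \cite{BGG,PW})
\begin{equation}\label{hamilton}
d\tau=2\rho(\nabla f,\cdot),\qquad \tau+\nu-2\lambda f=\operatorname{const},\qquad\text{where }\nu=g(\nabla f,\nabla f).
\end{equation}
We often use that a local isometry from a complete connected manifold to a connected one is a covering \cite[Corollary 7.29]{ON}.

\subsection{Locally conformally flat solitons}
If $g$ is locally conformally flat, the Schouten tensor $S=\frac1n\bigl(\rho-\frac\tau{2(n+1)}g\bigr)$ is Codazzi and
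\begin{equation}\label{curv}
R(X,X')U=S(X',U)X-S(X,U)X'+g(X',U)SX-g(X,U)SX'.
\end{equation}
The next lemma puts the local analysis of \cite{BGG} in a form which does not depend on the signature or on the causal character of $\nabla f$.

\begin{lemma}\label{le:local}
Let $(M,g,f)$ be a locally conformally flat gradient Ricci soliton. On $M^*=\{df\neq0\}$ one has $\Hes_f=\alpha g+\beta\,df\otimes df$, and $\alpha,\beta,\nu,\tau$ are locally functions of $f$. If $\nu\equiv0$ and $M^*\neq\emptyset$, then $\alpha=\tau=\lambda=0$ on $M^*$.
\end{lemma}

\begin{proof}
Write $\Hes_f=(\lambda-\frac\tau{2(n+1)})g-nS$. The Ricci identity for $\nabla f$, the Codazzi equation and \eqref{curv} give a $1$-form $\omega$ such that $df\wedge S(U,\cdot)=\omega\wedge U^\flat$ for all $U$. Then $df\wedge\omega\wedge U^\flat=0$ for all $U$, so $\omega=\alpha_0\,df$ on $M^*$. Hence $S=\alpha_0g+\beta_0\,df\otimes df$, and $\Hes_f$ has the stated form. The Codazzi equation now reads
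\[
(d\alpha_0-\alpha\beta_0\,df)\wedge U^\flat+U(f)\,d\beta_0\wedge df=0 .
\]
Taking $U\perp\nabla f$ gives $d\alpha_0=\alpha\beta_0\,df$, and then $d\beta_0\wedge df=0$. Since $\nabla f$ is an eigenvector of $\Hes_f$ and of $\rho$, the forms $d\nu$ and $d\tau$ are also multiples of $df$. If $\nu\equiv0$, then $0=d\nu=2\alpha\,df$. Thus $\alpha=0$ and $\tau=(n+2)\lambda$, so $0=d\tau=2\lambda\,df$.
\end{proof}

In particular the trajectories of $\nabla f$ are pregeodesics. Where $\nu\neq0$, the level sets are parallel and umbilical, with constant mean and sectional curvatures. There $g$ is locally a warped product over a fiber of constant curvature, as in \cite[Theorem 1]{BGG}.

\subsection{Warped products}
Let $g=\varepsilon dt^2+\psi(t)^2g_N$ and $f=f(t)$, where $\varepsilon=\pm1$ and $\rho_N=-\varepsilon\kappa g_N$. Put
\[
\Lambda=-\varepsilon\lambda,\quad H=\frac{\psi'}\psi,\quad k=\frac\kappa{\psi^2},\quad P=-f',\quad \xi=P+(n+1)H .
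\]
Then \eqref{soliton} is equivalent to
\begin{equation}\label{ode}
k'=-2Hk,\qquad H'=\Lambda-k-\xi H,\qquad \xi'=\Lambda-(n+1)H^2 .
\end{equation}
For $\kappa=\Lambda$ this is \eqref{profile}. Reversing $t$ changes the signs of $H$, $P$ and $\xi$. A solution, always with $\psi>0$, is \emph{entire} if it is defined on $\R$. Set
\[
Y=H^2+\frac kn,\qquad Z=\frac{\psi''}\psi,\qquad W=Y-Z=\frac kn-H',\qquad \eta=\xi-H .
\]
When $N$ has constant curvature, $-\varepsilon Y$ and $-\varepsilon Z$ are the curvatures of the planes tangent to $N$ and of those containing $\partial_t$. From \eqref{ode} one obtains
\begin{gather}
Z+nY+PH=\Lambda,\qquad P'=\Lambda-(n+1)Z,\label{alg}\\
Y'=-2HW,\qquad Z'=nHW-PZ,\label{YZ}\\
P'=HP+nW,\qquad W'=ZP-(n+2)HW,\label{PW}\\
(\eta/\psi)'=(k-nH^2)/\psi .\label{eta}
\end{gather}
The system \eqref{PW} is linear in $(P,W)$. While $Z>0$ its off-diagonal coefficients are positive. A nonzero solution in the quadrant $\{P,W\geq0\}$, or in $\{P,W\leq0\}$, then enters the interior of that quadrant at once and stays there.

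Each solution of \eqref{ode} also defines a Riemannian metric $dt^2+\psi^2\hat g$, where $\hat g$ is the Riemannian space form with Ricci tensor $-\kappa\hat g$. We call it the \emph{companion}. It is a locally conformally flat gradient soliton with potential $f$ and constant $-\Lambda$. We apply to it two known results on complete Riemannian gradient Ricci solitons of dimension $n+2\geq3$.
\begin{enumerate}
\item[(R1)] A locally conformally flat shrinking soliton is a finite quotient of $\R^{n+2}$, $\mathbb S^{n+2}$ or $\R\times\mathbb S^{n+1}$ \cite{CCZ,Zh}. A locally conformally flat steady soliton is flat or the Bryant soliton \cite{CC}. All of these have nonnegative sectional curvature.
\item[(R2)] An expanding soliton satisfies $\tau\geq(n+2)\lambda$ \cite{PRS}.
\end{enumerate}

\begin{lemma}\label{le:pole}
Suppose that, as $t\downarrow0$, a solution of \eqref{ode} satisfies $H\to+\infty$, $P\to0$ and $Y,Z\to Z_0$, where $Z_0=0$ or $Z_0=\frac\Lambda{n+1}$. Then $Y\equiv Z\equiv Z_0$.
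\end{lemma}

\begin{proof}
Let $y=Y-Z_0$ and $z=Z-Z_0$. Near $0$ we have $|PZ|\leq C(|y|+|z|)$. This is clear if $Z_0=0$, and otherwise follows from $PH=-z-ny$. By \eqref{YZ}, the function $E=ny^2+2z^2$ satisfies $E'=-4nH(y-z)^2-4zPZ\leq CE$. Since $E\to0$, it vanishes near $0$, and then everywhere because solutions of \eqref{ode} are analytic.
\end{proof}

\section{Entire warped product solitons}\label{se:3}

\subsection{The shape of entire solutions}

\begin{lemma}\label{le:blowup}
Let $\Lambda>0$. A solution of \eqref{ode} does not exist for all $t\geq t_0$ if at $t_0$ it satisfies either of the following:
\begin{enumerate}
\item[(a)] $H\geq0$, $P\leq0$, $W\leq0$ and $(P,W)\neq(0,0)$;
\item[(b)] $H\leq0$ and $k>\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These inequalities imply $(n+1)Z=\Lambda-nW-PH\geq\Lambda$. While $Z>0$ they persist, and they are strict for $t>t_0$. Hence they hold as long as the solution exists. With $p=-P$ we get $p'/p\geq H$ and $H'/H=Z/H-H\geq\frac p{n+1}-H$. Therefore
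\[
(\log p^2H)'\geq H+\tfrac p{n+1}\geq c\,(p^2H)^{1/3}
\]
with $c>0$, and $p^2H$ blows up in finite time.

(b) Suppose that the solution exists for all $t\geq t_0$. The function $v=\frac12\log(k/\Lambda)$ satisfies $v'=-H$ and $v''+\xi v'=\Lambda(e^{2v}-1)$. So $v'\geq0$ and $v\geq v(t_0)>0$. For large $t$ we have $\xi\leq2\Lambda t$, and in the variable $s=\log t$ this gives
\[
e^{-2s}v_{ss}+2\Lambda v_s\geq2\Lambda v^2 .
\]
We use the standard test function method. Let $\zeta(s)=\chi(s/L)$, where $0\neq\chi\in C_c^\infty((1,2))$ and $L$ is large. Multiplying by $\zeta^4$ and integrating by parts gives $\int v^2\zeta^4\,ds\leq CL^{-1}\int v\zeta^2\,ds$. By the Cauchy-Schwarz inequality $\int v^2\zeta^4\,ds\leq C^2/L$, which contradicts $v\geq v(t_0)$.
\end{proof}

\begin{lemma}\label{le:entire}
Consider an entire solution of \eqref{ode}.
\begin{enumerate}
\item[(i)] If $\Lambda\leq0$, then $\psi$ is constant, $k=\Lambda$ and $P'=\Lambda$.
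\item[(ii)] If $\Lambda>0$, then $\kappa\geq0$. If moreover $\kappa=0$ and $P\not\equiv0$, then, after possibly reversing $t$, we have $\int_{-\infty}^0\psi<\infty$ and $|W|/\psi^2\to\infty$ as $t\to-\infty$.
\item[(iii)] If $\Lambda,\kappa>0$, scale $\psi$ so that $\kappa=\Lambda$. Then either $\psi\equiv1$ or $\psi''>0$ everywhere. In the second case, either $\psi$ has a minimum, at which $\frac n{n+1}\Lambda\leq k<\Lambda$, or $\psi$ is monotone with infimum $1$. In all cases $H^2\leq\frac\Lambda{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The companion is complete. If $\Lambda\leq0$, then (R1) gives $\psi''\leq0$, so the positive function $\psi$ is constant. This proves (i).

Let $\Lambda>0$. The companion has scalar curvature $-(n+1)(2Z+nY)$, so (R2) gives
\[
2H'+(n+2)H^2+k\leq\tfrac{n+2}{n+1}\Lambda .
\]
If $\kappa\geq0$, this Riccati inequality on the whole line forces $H^2\leq\frac\Lambda{n+1}$. For any $\kappa$, (R2) and \eqref{hamilton} give $(f')^2\leq C-2\Lambda f$, whence $|P|\leq C(1+|t|)$. Note also that if $k,H>0$, then $Z'=nHY>0$ at any zero of $Z$. Consequently, for any solution with $\kappa>0$,
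\begin{equation}\label{convex}
H(t_0)\geq0,\ Z(t_0)>0\quad\Longrightarrow\quad H>0,\ Z>0\ \text{ for }t>t_0 .
\end{equation}

Suppose first that $H(t_0)=0$. Lemma~\ref{le:blowup}(b) gives $k(t_0)\leq\Lambda$. Lemma~\ref{le:blowup}(a), applied in a time direction for which $P(t_0)\leq0$, gives $0\leq nW(t_0)=(n+1)k(t_0)-n\Lambda$. In particular $\kappa>0$. If $k(t_0)=\Lambda$, then $\psi$ is constant by uniqueness. Otherwise $Z(t_0)=\Lambda-k(t_0)>0$, and \eqref{convex} applies in both time directions.

Suppose now that $H$ has no zero, say $H>0$. Lemma~\ref{le:blowup}(b), applied backwards, gives $\Lambda\psi^2-\kappa\geq0$. We claim that the infimum of this function is $0$. Assume instead that it is $\delta>0$. Then $q=\psi'$ satisfies $\psi(q'+Pq)+nq^2\geq\delta$. Hence $\bar q=\min\{q,\sqrt{\delta/(2n)}\}$ satisfies
\[
\bar q\,'+C(1+|t|)\,\bar q\geq c>0\qquad\text{almost everywhere on }(-\infty,0].
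\]
Divide by $1+|t|$ and integrate over $[-T,0]$. The left side stays bounded as $T\to\infty$, because $\bar q$ is bounded and $\int\bar q\leq\psi(0)$. The right side diverges, which proves the claim. In particular $\kappa\geq0$.

If $\kappa=\Lambda$, the claim says that $\inf\psi=1$. Since $\psi'>0$ and $\liminf_{t\to-\infty}\psi'=0$, we have $Z>0$ at arbitrarily negative times. Then $Z>0$ everywhere by \eqref{convex}. This completes (iii).

If $\kappa=0$, then $(H,\xi)$ solves a planar system with $0<H\leq H_*=\sqrt{\Lambda/(n+1)}$, and $\xi$ is nondecreasing. Also $\xi>0$, since otherwise $H'\geq\Lambda$ at all earlier times, contradicting $H>0$. So the backward orbit is bounded, and $\xi$ is constant on its limit set. That set is therefore the saddle point $(H_*,(n+1)H_*)$. The solution is not stationary, because $P\not\equiv0$, so it lies on the unstable curve. The unstable eigenvalue is $sH_*$, where $s^2+(n+1)s-2(n+1)=0$, and its eigenvector has nonzero $H$-component. Thus $\psi\asymp e^{H_*t}$ and $|W|=|H'|\asymp e^{sH_*t}$ as $t\to-\infty$. Since $1<s<2$, (ii) follows.
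\end{proof}

\subsection{The square of solutions}
We now prove Theorem~\ref{th:square}, so $\kappa=\Lambda>0$. The companions are two-ended expanding solitons. For one-ended Riemannian warped products, the problem of prescribing the asymptotic cone is studied in \cite{NW}.

\begin{proof}[Proof of Theorem~\ref{th:square}]
Convexity and $\psi\geq1$ follow from Lemma~\ref{le:entire}(iii). The solution with $\psi\equiv1$ is unique up to translations, and it is the only one with $c_-=c_+=0$. The other monotone solutions have exactly one slope equal to $0$, and those with a strict minimum have $c_\pm>0$.

\smallskip\noindent\emph{Step 1: the slope at infinity.}
Suppose that $\psi''>0$ and $0<H\leq\sqrt\Lambda$ on $[t,\infty)$. By \eqref{eta} the limit $\sigma=\lim_{+\infty}\eta/\psi$ exists, and at time $t$
\begin{equation}\label{tail}
-\frac{n\sqrt\Lambda}\psi\leq\sigma-\frac\eta\psi\leq\frac\Lambda{2\psi^2\psi'} .
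\end{equation}
Since $H$ is bounded, $\sigma$ is also the limit of $\xi/\psi$ and of $P/\psi$. If $c_+<\infty$, then $H\to0$ and $\xi'\to\Lambda$. In any case $\xi'$ is bounded. Hence $\sigma=\Lambda/c_+\in[0,\infty)$.

\smallskip\noindent\emph{Step 2: shooting from the minimum.}
Let $a_*=\frac\Lambda{n+1}$. For $(a,b)\in(0,a_*]\times\R$, consider for $t\geq0$ the solution with
\[
H(0)=0,\qquad k(0)=\Lambda-a,\qquad \xi(0)=b .
\]
By \eqref{convex}, $H,Z>0$ for $t>0$. Let $\mathcal G$ be the set of $(a,b)$ for which the solution exists for all $t\geq0$.

If the solution enters $\{P<0,W<0\}$, then $(a,b)\notin\mathcal G$ by Lemma~\ref{le:blowup}. Suppose that it does not. Then $Y'>0$ implies $W<0\leq P$, and hence $(n+1)Y<\Lambda$ by \eqref{alg}. As $Y(0)\leq\Lambda$, we get $H^2\leq Y\leq\Lambda$, so $(a,b)\in\mathcal G$. Thus $\mathcal G$ is relatively closed, and by \eqref{tail} the function $\sigma$ is continuous on $\mathcal G$.

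Since $W(0)\geq0$ and the quadrant $\{P,W\geq0\}$ is invariant, $\mathcal G$ contains all pairs with $b\geq0$. If $\sigma(a,b)>0$, then $P\to\infty$ and $0<Y\to0$. By \eqref{YZ} the solution then enters $\{P>0,W>0\}$, and so $(a,b)$ is an interior point of $\mathcal G$.

\smallskip\noindent\emph{Step 3: comparison.}
Let $(a_1,b_1)\neq(a_2,b_2)$, with $a_1\leq a_2$, $b_1\geq b_2$ and $(a_2,b_2)\in\mathcal G$. On each solution use $u=\log(\psi/\psi(0))$ as the variable. Then $k_1\geq k_2$ and
\begin{equation}\label{uode}
HH_u=\Lambda-k-\xi H,\qquad \xi_u=\frac\Lambda H-(n+1)H,\qquad (e^{-u}\eta)_u=e^{-u}\Bigl(\frac kH-nH\Bigr).
\end{equation}
As $u\to0$ we have $H_i\sim\sqrt{2a_iu}$. This gives $H_1<H_2$ for small $u>0$ if $a_1<a_2$. The same holds if $a_1=a_2$, because then $\frac12(H_2^2-H_1^2)_u\sim(b_1-b_2)\sqrt{2a_1u}$. While $H_1<H_2$, the second equation gives $\xi_1>\xi_2$. At a first point where $H_1=H_2$, the first equation would then give $(H_2-H_1)_u>0$, which is impossible. So $H_1<H_2\leq\sqrt\Lambda$ throughout, and $(a_1,b_1)\in\mathcal G$. The third equation yields
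\[
\psi_1(0)\sigma_1-\psi_2(0)\sigma_2>b_1-b_2 .
\]
In particular $\sigma_1>\sigma_2$, since $\psi_1(0)\leq\psi_2(0)$.

For fixed $a$, this inequality and $\sigma\geq0$ show that $\{b:(a,b)\in\mathcal G\}$ is a closed half-line, on which $\sigma$ increases strictly to $\infty$. By Step 2, $\sigma$ vanishes at its endpoint. So each value $\sigma\geq0$ is taken at exactly one point $b=B(a,\sigma)$. The function $B$ is strictly increasing in each variable. It is continuous in $a$, being locally bounded with closed graph. The pair $(a_*,0)$ gives $P\equiv0$ and $\psi=\psi(0)\cosh(\sqrt{a_*}\,t)$. Therefore $B(a_*,\sigma)\geq B(a_*,0)=0$.

\smallskip\noindent\emph{Step 4: the limit $a\to0$.}
Fix $\sigma\geq0$ and let $a_j\to0$. Translate the solution with data $(a_j,B(a_j,\sigma))$ so that $\psi(0)=2$, and let $t_j<0$ be the time of its minimum. The left inequality in \eqref{tail} bounds $\xi$ above on $[t_j,0]$, uniformly in $j$. Hence $HH_u\geq\frac59\Lambda-CH$ where $\frac32\leq\psi\leq2$. Integrating in $u$ bounds the maximum of $H$ on this range away from zero, and convexity gives $\psi'(0)\geq c>0$. The right inequality in \eqref{tail} now bounds $\xi(0)$ below.

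On $[t_j,\infty)$ both $H$ and $\xi'$ are uniformly bounded, so a subsequence of the solutions converges. If $t_j$ had a finite limit point, the limit solution would have $H=0$ and $k=\Lambda$ there. It would then have constant $\psi$, contrary to $\psi'(0)\geq c$. Thus $t_j\to-\infty$, and the limit is an entire increasing solution. By \eqref{tail} it has the prescribed value of $\sigma$. Moreover $\int_{t_j}^0H^2\leq\sqrt\Lambda\log2$, so
\[
B(a_j,\sigma)=\xi(0)+\Lambda t_j+(n+1)\int_{t_j}^0H^2\,dt\longrightarrow-\infty .
\]

\smallskip\noindent\emph{Step 5: conclusion.}
Let $c_\pm\in(0,\infty]$. By Lemma~\ref{le:entire}(iii) and time reversal, the entire solutions with these slopes correspond to the zeros in $(0,a_*]$ of
\[
a\longmapsto B(a,\Lambda/c_+)+B(a,\Lambda/c_-).
\]
By Steps 3 and 4 there is exactly one zero.

Step 4 also gives a solution with $c_-=0$ and any prescribed $c_+\in(0,\infty]$. To prove uniqueness, write two increasing entire solutions as functions of $u=\log\psi\in(0,\infty)$. By \eqref{uode}, the differences $x=H_2-H_1$ and $y=\xi_1-\xi_2$ satisfy
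\[
x_u=-\frac{\Lambda-k}{H_1H_2}\,x+y,\qquad y_u=\Bigl(\frac\Lambda{H_1H_2}+n+1\Bigr)x .
\]
Assume $(x,y)\not\equiv0$. If $xy<0$ everywhere, say $x>0>y$, then $x$ decreases. So $H_2>x$ is bounded away from zero near $u=0$, and the second solution reaches $\psi=1$ in finite time, which is false. Hence, after possibly exchanging the solutions, $x,y\geq0$ at some point, and both are positive afterwards. Then $e^{-u}(\eta_1-\eta_2)=e^{-u}(x+y)$ is positive and increasing, so $\sigma_1\neq\sigma_2$. Time reversal settles the case $c_+=0$.
\end{proof}

\section{Complete non isotropic gradient Ricci solitons}\label{se:4}

In this section and the next, $(M,g,f)$ satisfies the hypotheses of Theorem~\ref{th:main}. If $f$ is constant, $M$ is a space form by \eqref{curv}. Here we assume that $\nu(p)\neq0$ at some point $p$, and we let $\varepsilon$ be the sign of $\nu(p)$.

Let $N$ be the component of $p$ in its level set of $f$. By Lemma~\ref{le:local}, the set $\{\nu=\nu(p)\}$ is open and closed in $N$. So $N$ is a nondegenerate hypersurface, closed in $M$, on which $\alpha,\beta,\nu,\tau$ are constant. Let $T$ be a unit normal field and put $\Phi(t,x)=\exp_x(tT)$. The local warped product structure along $N$ determines a single solution of \eqref{ode}, with $\psi(0)=1$ and $P(0)\neq0$. Let $I$ be its maximal interval.

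\begin{lemma}\label{le:continue}
On $I\times N$ one has $\Phi^*g=\varepsilon dt^2+\psi^2g_N$ and $f\circ\Phi=f(t)$.
\end{lemma}

\begin{proof}
Since $\nu=\varepsilon P^2$, the local description propagates along every normal geodesic as long as $P\neq0$. By \eqref{PW}, $P$ and $W$ have no common zero, so the zeros of $P$ are simple. It remains to cross such a zero $t_1\in I$.

The identities hold up to $t_1$. Hence $\Phi$ is a local diffeomorphism near $\{t_1\}\times N$, and $f\circ\Phi=f(t_1)+(t-t_1)^2\phi(t,x)$ with $\phi$ smooth and $\phi(t_1,x)\neq0$. The field $\nabla f/(t-t_1)$ is therefore smooth and non null near $\{t=t_1\}$, and normal to this hypersurface. Its normalization is geodesic for $t\neq t_1$, hence everywhere, so it equals $\pm\partial_t$. Thus the metric beyond $t_1$ is again a warped product in the same coordinates. By smoothness, the corresponding solution of \eqref{ode} has the same values at $t_1$.
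\end{proof}

\begin{lemma}\label{le:nopole}
If $I=\R$, then $(M,g,f)$ belongs to case {\rm(i)} or {\rm(iii)} of Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
Let $(t(s),x(s))$, $0\leq s<s_*<\infty$, be a geodesic of the warped product. There are constants $E,L$ with
\begin{equation}\label{geodesic}
\varepsilon\dot t^2+L\psi^{-2}=E .
\end{equation}
We claim that the geodesic extends past $s_*$ if $t(s)$ is bounded. In that case $\dot t$ is bounded and $t(s)$ converges. The image $\gamma$ of the geodesic under $\Phi$ extends in $M$. The field $V=d\Phi(\psi\partial_t)$ satisfies $\nabla_{\dot\gamma}V=\psi'\dot\gamma$, so it has a limit at $s_*$. Then $x(s)=\exp_{\gamma(s)}(-tV/\psi)$ converges in $M$, and hence in $N$. This proves the claim.

Suppose that $\Lambda>0$ and $\kappa=0$, and orient $t$ as in Lemma~\ref{le:entire}(ii). Since $g$ is indefinite, there is a null geodesic with $\dot t=-1/\psi$. By the claim it continues until $t\to-\infty$, and this takes finite affine time because $\int_{-\infty}^0\psi<\infty$. By \eqref{PW}, along it $\frac{d^2}{ds^2}f=-nW/\psi^2$, which is unbounded. This is impossible, as its image extends smoothly in $M$.

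In all remaining cases of Lemma~\ref{le:entire} we have $\inf\psi>0$. By \eqref{geodesic} and the claim, the warped product is complete. So $\Phi$ is a covering, and hence an isometry. The fiber $N$ is simply connected. It is complete, since a short final segment of an incomplete geodesic of $N$ would lift to an incomplete geodesic of the warped product. Lemma~\ref{le:entire} now gives case (i) if $\Lambda\leq0$, and case (iii), after scaling $g_N$, if $\Lambda>0$.
\end{proof}

In the remaining case $\nabla f$ changes causal character across the light cone of a critical point. The local picture resembles that of a conformal gradient field near a zero, studied by K\"uhnel and Rademacher \cite{KR}. The timelike and the spacelike directions will give two companions with opposite soliton constants, both of them complete.

\begin{lemma}\label{le:gaussian}
If $I\neq\R$, then $\lambda\neq0$, $M$ is flat and $f=\frac\lambda2\langle x,x\rangle$ up to a constant.
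\end{lemma}

\begin{proof}
Translate and reverse $t$ so that $\inf I=0$. Let $\gamma$ be one of the normal geodesics and $o=\gamma(0)$. The functions $P,Y,Z$ can be computed from $f,\rho,\tau$ along $\gamma$, so they extend smoothly to $t=0$. So does $\psi$, because $\psi''=Z\psi$. Maximality of $I$ forces $\psi(0)=0$, and then $\psi'(0)>0$ and $H\to+\infty$. From \eqref{alg}, \eqref{YZ} and the boundedness of $Y$ we get
\[
P(0)=0,\qquad W(0)=0,\qquad n\psi'(0)^2=-\kappa .
\]
The eigenvalues $-\varepsilon P'$ and $-\varepsilon PH$ of $\Hes_f$ have a common limit $\mu$. Thus $o$ is a critical point with $\Hes_f=\mu g$. If $\mu=0$, then $Z(0)=\frac\Lambda{n+1}$, and Lemma~\ref{le:pole} and \eqref{alg} give $P\equiv0$, which is false.

Hence $o$ is a source or a sink of $\nabla f$. The nearby trajectories are pregeodesics converging to $o$, so they are radial geodesics. By the Gauss lemma, $f\circ\exp_o$ is annihilated near $0$ by $\mathfrak{so}(T_oM)$. Its Taylor series is therefore a series in $g(w,w)$, and in particular is even.

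Now let $w\in T_oM$ be any unit vector, and reset $\varepsilon=g(w,w)$. Both signs occur. For small $t>0$ the geodesic $\exp_o(tw)$ is a trajectory of $\nabla f$ with $\nu\neq0$. It determines a maximal solution of \eqref{ode} on an interval $(0,t_*)$. If $t_*<\infty$, the preceding analysis applies at $t_*$ too. At each finite endpoint, $f$ and $Z=(\Lambda+f'')/(n+1)$ have even Taylor series. So $\psi$ has an odd one, and $n(\psi')^2=-\kappa$ there. These are the conditions for the companion to close up smoothly.

The companion is thus a complete locally conformally flat Riemannian soliton, with constant $\varepsilon\lambda$ and nonconstant potential. At $t=0$ its Ricci tensor is $\varepsilon(\lambda-\mu)$ times the metric. If $\lambda=0$, then (R1) gives $-\varepsilon\mu\geq0$ for both signs, contradicting $\mu\neq0$. So $\lambda\neq0$, and we choose $\varepsilon\lambda>0$. The companion is not a quotient of the cylinder, whose Ricci tensor is nowhere a multiple of the metric. Nor is it a quotient of the sphere, whose potential is constant. By (R1) it is flat, and therefore $\mu=\lambda$.

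It follows that $Y(0)=Z(0)=0$ for every unit vector $w$. By Lemma~\ref{le:pole}, $Y\equiv Z\equiv0$, so $\psi$ is linear and $t_*=\infty$. The curvature vanishes along all non null geodesics from $o$, and by continuity along the null ones. Hence $\exp_o$ is a local isometry from the flat space $T_oM$, and so an isometry. Finally, $\Hes_f=\lambda g$ and $df(o)=0$ determine $f$.
\end{proof}

\section{Complete isotropic gradient Ricci solitons}\label{se:5}

We now assume that $\nu\equiv0$ and that $f$ is not constant. By Lemma~\ref{le:local}, $\lambda=0$ and $\Hes_f=-\rho=\beta\,df\otimes df$ on $M^*$. The metric is flat outside the closure $F$ of $M^*$. We must exclude waves which travel in different directions and are separated by critical points of $f$. The argument is modelled on the cylinder theorem of Hartman and Nirenberg \cite{HN}.

A \emph{ruling} of a subset $A\subset M$ is a field $\ell$ of null lines on $A$, not assumed continuous, with two properties:
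\begin{itemize}
\item at each point, $\rho$ is a multiple of $V^\flat\otimes V^\flat$, where $V$ spans $\ell$;
\item every geodesic which starts in $A$ orthogonally to $\ell$ stays in $A$ for all time, and $\ell$ is parallel along it.
\end{itemize}
Take $V$ parallel along such a geodesic. By \eqref{curv} we have $R(\cdot,\cdot)V=0$, so $g(J,V)$ is an affine function for every Jacobi field $J$. It follows that, near $p\in A$, the hypersurface $\exp_p(\ell^\perp)\subset A$ is everywhere tangent to $\ell^\perp$, and hence is totally geodesic. We call it a \emph{plaque}.

Plaques which meet coincide near the common point. If two sequences in $A$ had the same limit in $M$ but different limit lines, their plaques would cross. So a ruling is continuous and extends continuously to $\bar A$. By continuous dependence of geodesics, the extension is a ruling.

\begin{lemma}\label{le:ruling}
There is a ruling $\ell$ of $M$ with $\nabla f\in\ell$.
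\end{lemma}

\begin{proof}
Along a geodesic $\gamma$ in $M^*$ we have $\ddot f=\beta\dot f^2$ and $\nabla_{\dot\gamma}\nabla f=\beta\dot f\,\nabla f$. If $\dot f(0)=0$, then $\dot f\equiv0$ and $\nabla f$ is parallel, so $\gamma$ never leaves $M^*$. Thus $\R\nabla f$ is a ruling of $M^*$, and it extends to $F$.

Let $p\notin F$. Every geodesic from $p$ is transverse to the plaques that it meets. Let $D\subset T_pM$ be the open set of those $w$ for which $\exp_p([0,1]w)$ misses $F$. Call $w$ a \emph{first point} if $[0,1)w\subset D$ and $w\notin D$. On $D$ and at first points, $d\exp_p$ is parallel transport along the ray. In particular $\exp_p$ is a local isometry on $D$. First points exist, since otherwise $\exp_p$ would be a covering which misses $F$. For a first point $w$, let $\Pi_w$ be the affine hyperplane through $w$ which corresponds to $\ell^\perp$ under $d\exp_p$.

We claim that every $w'\in\Pi_w$ is a first point with $\Pi_{w'}=\Pi_w$. The set of such $w'$ is closed in $\Pi_w$. Indeed $\ell$ is continuous, and if a limit ray met a plaque earlier, then so would the nearby rays, by transversality.

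To see that the set is open, it is enough to argue near $w$. Let $\Sigma$ be the local preimage of the plaque through $\exp_pw$. It is a radial graph. Suppose that points $w_j\in\Sigma$ converging to $w$ are not first points. Then $\exp_p(s_jw_j)\in F$ for some $s_j<1$, and necessarily $s_j\to1$. The plaques through these points give radial graphs over a fixed connected neighborhood of the direction of $w$. They are disjoint from $\Sigma$ and lie on the side of the origin, so they cut $[0,1)w$. This is impossible. Hence, near $w$, the hypersurface $\Sigma$ consists of first points and bounds $D$. It is totally geodesic for $\exp_p^*g$, which agrees with the flat metric on $D$ and so to all orders along $\Sigma$. Therefore $\Sigma$ is open in $\Pi_w$, and the claim follows.

By the claim, the hyperplanes $\Pi_w$ are pairwise equal or disjoint, hence parallel. So $D$ is a half-space or a slab. Define $\ell(p)$ to be their common normal line, which is null. If $w'\in D$, a segment from $w'$ to $\partial D$ maps to a geodesic which first meets $F$ at its endpoint. Hence $\ell(\exp_pw')=(d\exp_p)_{w'}\ell(p)$. Lines through $0$ orthogonal to $\ell(p)$ stay in $D$, so $\ell$ is a ruling of $M$.
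\end{proof}

\begin{lemma}\label{le:parallel}
The ruling $\ell$ is spanned by a parallel null vector field $V$.
\end{lemma}

\begin{proof}
Take normal coordinates at $p\in M$, a generator $V$ of $\ell(p)$, and $U\in T_pM$ with $g(U,V)=1$. For $q$ near $p$, write $\ell(q)^\perp=\{w+A_q(w)U:w\in\ell(p)^\perp\}$, where $A_q$ is a linear form and $A_q\to0$ as $q\to p$. We show that $|A_q|=o(|q|)$.

Otherwise there are $q_j\to p$ such that, with $\theta_j=|A_{q_j}|>0$, the points $q_j/\theta_j$ converge and $A_{q_j}/\theta_j\to A\neq0$. Choose $w$ with $A(w)\neq0$. Let $\gamma$ and $\gamma_j$ be the geodesics with initial data $(p,w)$ and $(q_j,w+A_{q_j}(w)U)$. In charts along $\gamma$, the quotients $(\gamma_j-\gamma)/\theta_j$ converge in $C^1$ on compact intervals to a Jacobi field $J$ with $J'(0)=A(w)U$. The affine function $g(J,V)$ is not constant, so it has a simple zero $s_0\in\R$. For large $j$, the geodesic $\gamma_j$ then crosses the plaque through $\gamma(s_0)$ transversally. This contradicts $\dot\gamma_j\perp\ell$.

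Thus $\ell$ is differentiable at every point, with vanishing covariant derivative, and so it is parallel. The induced connection on $\ell$ is flat because $R(\cdot,\cdot)\ell=0$. As $M$ is simply connected, $\ell$ has a nonzero parallel section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{le:nopole} and~\ref{le:gaussian}, only the isotropic case remains. Take a null geodesic $\gamma$ with $g(\dot\gamma,V)=1$, and a parallel orthonormal frame $E_1,\dots,E_n$ of $\{\dot\gamma,V\}^\perp$ along it. Define
\[
\Phi(u,v,x)=\exp_{\gamma(u)}w,\qquad w=vV+\textstyle\sum_ix_iE_i .
\]
Extend $\dot\gamma$, $E_i$ and $w$ by parallel transport along $s\mapsto\exp(sw)$. By \eqref{curv} the Jacobi equation is $J''=-\langle x,x\rangle SJ$, where $SJ$ is a multiple of $g(J,V)V$. Hence $\partial_v\Phi=V$, $\partial_{x_i}\Phi=E_i$ and $\partial_u\Phi\in\dot\gamma+\R V$. So $\Phi$ is a local diffeomorphism and $\Phi^*V^\flat=du$.

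Since $\nabla f\in\R V$, the function $f\circ\Phi$ depends only on $u$. Thus $\Phi^*S=-a(u)\,du^2$ with $a=f''/n$, and the Jacobi equation gives $\partial_u\Phi=\dot\gamma+\frac12a(u)\langle x,x\rangle V$. Therefore $\Phi^*g$ is the metric in (ii). This metric is complete: along a geodesic $u$ is affine, $x$ solves a linear equation, and $v$ is found by integration. Hence $\Phi$ is an isometry.

Conversely, the listed metrics are locally conformally flat and satisfy \eqref{soliton}. Those in (i) and (ii) are complete. Those in (iii) are complete by \eqref{geodesic}, because $\psi\geq1$ and $N$ is complete.
\end{proof}

\section{Stability of Lorentzian shrinking solitons}\label{se:6}

\subsection{The Cauchy problem}
Let $T$ be the future unit normal of a spacelike hypersurface, $K=g(\nabla T,\cdot)$ and $f_1=Tf$. The Gauss and Codazzi equations, together with \eqref{soliton} and \eqref{hamilton}, give the constraints
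\begin{equation}\label{constraints}
\begin{aligned}
&\tau_h+2\Delta_hf_0-|df_0|^2+2\lambda f_0+(\tr K-f_1)^2-|K|^2=\operatorname{const},\\
&\operatorname{div}K-K(\nabla f_0,\cdot)-d(\tr K-f_1)=0 .
\end{aligned}
\end{equation}
Gradient solitons are the solutions of the Euler-Lagrange equations of Perelman's Lagrangian $(\tau+\nu+2\lambda f+c)e^{-f}d\mathrm{vol}_g$, where $c$ is a constant \cite{Pe}. In terms of $\tilde g=e^{-2f/n}g$ this Lagrangian is, up to a divergence,
\[
\bigl(\tilde\tau-\tfrac1n\tilde g^{-1}(df,df)+(2\lambda f+c)e^{2f/n}\bigr)\,d\mathrm{vol}_{\tilde g} .
\]
So we are dealing with the Einstein equations coupled to a scalar field with a smooth potential, and \eqref{constraints} are the usual constraints for the appropriate $c$. Every smooth solution of them therefore has a local development \cite[Chapter 14]{Ri1}.

We fix the gauge by a version of DeTurck's method \cite{DT}. Let $\bar X=P\partial_t$ be the gradient of $\bar f$, and let $\Gamma^c=g^{ab}(\Gamma^c_{ab}-\bar\Gamma^c_{ab})$. Given a local development $(g,f)$ of the perturbed data, solve the semilinear wave equation
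\[
\tr_g\nabla d\varphi=d\varphi(\nabla f)-\bar X\circ\varphi,\qquad \varphi|_N=(0,\operatorname{id}),\quad d\varphi(T)=\partial_t ,
\]
for a map $\varphi$ into $(\R\times N,\bar g)$. Near $N$ it is a diffeomorphism, and we use it to identify the two manifolds. Then $\nabla f=\bar X-\Gamma$, so $g$ solves the \emph{reduced equation}
\begin{equation}\label{reduced}
\rho+\tfrac12\mathcal L_Xg=\lambda g,\qquad X=\bar X-\Gamma .
\end{equation}
At $t=0$ we have $g=-dt^2+h$ and $\partial_tg_{ij}=2K_{ij}$. The gauge condition expresses $\partial_tg_{0a}$ as a smooth function of $h$, its first derivatives, $K$, $df_0$ and $f_1$. Hence the Cauchy data of $e=g-\bar g$ have norm $O(\delta)$ in $H^{m+1}\times H^m$.

Since $\bar\nabla\bar X=\lambda\operatorname{Id}-\overline{\operatorname{Ric}}$, the terms containing $\lambda$ cancel from \eqref{reduced}. The standard expansion of $-2\rho+\mathcal L_\Gamma g$ turns it into
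\begin{equation}\label{wave}
g^{ab}\bar\nabla_a\bar\nabla_be-\bar\nabla_{\bar X}e=\bar R*e+\bar\nabla e*\bar\nabla e ,
\end{equation}
where $*$ denotes contractions whose coefficients depend smoothly on $e$.

\subsection{Global existence and completeness}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
\emph{Step 1: the energy estimate.}
We treat $t\geq0$; the past is symmetric. Let $w$ be the components of $e$ in the frames $\{\partial_t,\psi^{-1}E_i\}$, with $\{E_i\}$ orthonormal for $g_N$. Thus $w$ is a time-dependent section of $S^2(\R\oplus T^*N)$. Let $D$ be the connection of $g_N$, define $r$ by $dr=dt/\psi$, and put $v=\partial_rw$. The components of $\psi\bar\nabla e$ are $v$ and $Dw+\psi'*w$.

The functions $\psi'$ and $\psi^2Y=(\psi')^2+\lambda/n$ are bounded, because $c_+<\infty$. By Step 2 of the proof of Theorem~\ref{th:square}, $0<Z<Y$ for large $t$. So $\psi\psi''$ and $\psi^2\bar R$ are bounded too. Multiplying \eqref{wave} by $\psi^2/g^{00}$ therefore gives
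\begin{equation}\label{damped}
\partial_rv=A^{ij}(w)D_iD_jw+A^i(w)D_iv-\Omega(r)A(w)\,v+\mathcal F(r,w,Dw,v),\qquad\Omega=\psi P .
\end{equation}
The coefficients are smooth near $w=0$, with $A^{ij}(0)=\delta^{ij}$ and $A(0)=1$. The bundle map $\mathcal F$ vanishes at $(w,Dw,v)=0$. Near there, its derivatives in these variables and along $N$ are bounded uniformly in $r$. Since $P/\psi\to\lambda/c_+>0$, there is $r_0$ such that $\Omega>0$ on $[r_0,\infty)$ and
\begin{equation}\label{over}
\int_{r_0}^\infty\frac{dr}\Omega=\int_{t(r_0)}^\infty\frac{dt}{\psi^2P}<\infty .
\end{equation}

Consider the energy
\[
\mathcal E=\int_N|w|^2+\sum_{l=0}^m\int_N\Bigl(|D^lv|^2+A^{ij}(w)\langle D_iD^lw,D_jD^lw\rangle\Bigr).
\]
While the solution is small, $\mathcal E$ is equivalent to $\|w\|_{H^{m+1}}^2+\|v\|_{H^m}^2$. Apply $D^l$ to \eqref{damped}, pair with $D^lv$ and integrate by parts. Since $H^{m-1}(N)$ is an algebra, the commutators with the first two terms on the right, and also $D^l\mathcal F$, are $O(\mathcal E^{1/2})$ in $L^2$. Every error term contains a factor $D^lv$, or a factor $\partial_rA^{ij}(w)=O(|v|)$. Hence
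\[
\frac{d\mathcal E}{dr}\leq-2\Omega\,\langle A(w)v,v\rangle_{H^m}+C\|v\|_{H^m}\mathcal E^{1/2},
\]
with $C$ independent of $r$. If $\mathcal E$ is below a fixed threshold, the inner product lies between $\frac12\|v\|^2_{H^m}$ and $\frac32\|v\|^2_{H^m}$. Then $d\mathcal E/dr\leq C'\mathcal E$ on $[0,r_0]$, and for $r\geq r_0$
\[
\frac{d\mathcal E}{dr}\leq-\Omega\|v\|_{H^m}^2+C\|v\|_{H^m}\mathcal E^{1/2}\leq\frac{C^2}{4\Omega}\,\mathcal E .
\]
By \eqref{over}, $\mathcal E\leq C''\delta^2$ for as long as the threshold is not reached. For small $\delta$ it is therefore never reached. The continuation criterion for quasilinear wave equations gives a smooth solution of \eqref{reduced} on $\R\times N$. Sobolev embedding and $\psi\asymp1+|t|$ give \eqref{close}. The light cones of $g$ are uniformly close to those of $\bar g$, so the slices $\{t\}\times N$ are Cauchy hypersurfaces.

\smallskip\noindent\emph{Step 2: the soliton is gradient.}
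By uniqueness for \eqref{wave}, $g$ agrees near $t=0$ with the local development, so $X=\nabla f$ there. The contracted Bianchi identity applied to \eqref{reduced} gives $\tr\nabla^2X+\operatorname{Ric}(X)=0$. For the Hodge Laplacian $\Delta_H$ this means
\[
\Delta_HX^\flat=2\rho(X,\cdot)=2\lambda X^\flat-\mathcal L_XX^\flat .
\]
Thus $\omega=dX^\flat$ solves the linear wave equation $\Delta_H\omega+\mathcal L_X\omega=2\lambda\omega$. It vanishes near a Cauchy hypersurface, and hence everywhere. The closed form $X^\flat$ is exact near $\{0\}\times N$, so it is exact on $\R\times N$. This extends $f$ to a global potential.

\smallskip\noindent\emph{Step 3: completeness.}
Norms refer to the complete metric $dt^2+\psi^2g_N$, whose connection differs from that of $g$ by a bounded tensor. So $1/|\dot\gamma|$ is Lipschitz along every nonconstant geodesic $\gamma$ of $g$. Suppose that $\gamma$ cannot be extended past $s_*<\infty$. Then $|\dot\gamma|$ is unbounded, and therefore tends to $\infty$ as $s\to s_*$. Since $g(\dot\gamma,\dot\gamma)$ is constant, \eqref{close} gives $|\dot\gamma|\leq2|\dot t|$ near $s_*$. By symmetry we may assume that $\dot t>0$ there.

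Now $\ddot t=\Hes_t(\dot\gamma,\dot\gamma)$, and the Hessian of $t$ for $\bar g$ is $-\psi\psi'g_N$. By \eqref{close},
\[
\frac d{dt}\log\dot t\leq4\max\{-H,0\}+\frac{C\delta}{1+|t|}.
\]
The first term vanishes for $t\geq0$. If $C\delta\leq1$, it follows that $\dot t\leq C_\gamma(1+|t|)$. Hence $t$, $\dot t$ and $|\dot\gamma|$ stay bounded as $s\to s_*$, a contradiction.
\end{proof}

\subsection{Solitons with a prescribed totally geodesic hypersurface}

\begin{proof}[Proof of Corollary~\ref{co:moduli}]
In the proof of Theorem~\ref{th:square} take $\Lambda=\lambda$ and $(a,b)=(\lambda-k_0,0)$. The solution is even in $t$ and entire. Since $0<a<a_*$, we have $\sigma(a,0)>\sigma(a_*,0)=0$, so $0<c_\pm<\infty$. With $g_N=(k_0/\lambda)h_0$ and $\bar f(0)=0$, its Cauchy data are $(h_0,0,0,0)$.

For data of the form $(h,0,f_0,0)$ the second constraint holds trivially. The first holds if
\[
\tau_h+2\Delta_hf_0-|df_0|^2+2\lambda f_0=\tau_{h_0},
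\]
which is the Euler-Lagrange equation of Perelman's entropy on $(N,h)$. Its linearization in $f_0$ at $(h_0,0)$ is $2(\Delta_{h_0}+\lambda)\colon H^{m+1}\to H^{m-1}$. By Lichnerowicz's estimate, the nonzero eigenvalues of $-\Delta_{h_0}$ are at least $\frac{n+1}nk_0>\lambda$, so this operator is invertible. For $h$ close to $h_0$ in $H^{m+1}$, the implicit function theorem gives a small solution $f_0$, which is smooth by elliptic regularity. Theorem~\ref{th:stable} now applies.

The scalar curvature of $\bar g$ is not constant, by \eqref{hamilton}, since $Z>0$ and $P\not\equiv0$. By the energy estimate and \eqref{damped}, $g$ is $C^2$-close to $\bar g$ on any fixed compact set. So its scalar curvature is not constant either, and the soliton is not rigid.
\end{proof}

\end{document}
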